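# Boundary null-controllability of the 1d compressible Navier–Stokes system by the density alone: critical lengths, sharp time and the nonlinear case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional barotropic compressible Navier–Stokes system near a uniform flow, with the inflow density as the only control. For all values of the parameters, we prove that the linearized system is null-controllable in $L^2\times L^2$ if and only if the time strictly exceeds the crossing time and the parameters avoid an explicit, nonempty critical set. Under the same two conditions, the nonlinear system is locally exactly controllable to the uniform flow in $H^1\times H^1$. On the critical set we prove a quadratic obstruction, apart from two degenerate cases. Finally, we determine the control times for the linearized system with full Dirichlet conditions and one control on the outflow velocity.

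## 1. Introduction and main results

### 1.1. The system under study

Consider a viscous barotropic fluid in an interval, near a constant state $(Q_0,V_0)$ with $Q_0,V_0>0$. Choose units in which $Q_0$, $V_0$ and the viscosity equal $1$. The interval becomes $(0,L)$, and $L$ is also the time the flow takes to cross it. We assume that the pressure law $p$ is $C^2$ near $1$ with $p'(1)>0$. Then $b=\sqrt{p'(1)}$ is the inverse Mach number.

Writing the density as $1+\rho/b$ and the velocity as $1+u$, we obtain in $\Omega_T=(0,T)\times(0,L)$
$$
\begin{cases}\rho_t+((1+u)\rho)_x+bu_x=0,\\ u_t-u_{xx}+u_x+b\rho_x=\mathcal N(\rho,u),\end{cases}\tag{1.1}
$$
where
$$
\mathcal N=-\tfrac{\rho}{b}(u_t+u_x)-\big(1+\tfrac\rho b\big)uu_x-\Pi(\rho)_x,\qquad \Pi(\rho)=p(1+\rho/b)-p(1)-b\rho .
$$
The linearized system is
$$
\rho_t+\rho_x+bu_x=0,\qquad u_t-u_{xx}+u_x+b\rho_x=0.\tag{1.2}
$$
The state is $U=(\rho,u)$ and its initial value is $U_0=(\rho_0,u_0)$.

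**Control on density.** Our main subject is the set of boundary conditions
$$
\rho(t,0)=h(t),\qquad u(t,0)=u(t,L)=0.\tag{1.3}
$$

**Control on velocity.** We also treat
$$
\rho(t,0)=0,\qquad u(t,0)=0,\qquad u(t,L)=q(t).\tag{1.4}
$$

**Definition 1.1.** Let $H=L^2(0,L)^2$. A state $U_0\in H$ is *null-controllable at time $T$* if some control in $L^2(0,T)$ gives $U(T)=0$. A linear system is null-controllable if every state is. It is *approximately controllable* if the states reachable from $0$ are dense in $H$.

### 1.2. Functional spaces and notations

For a time interval $J$, the spaces $X^1(J)$ and $X^2(J)$ are defined by the norms
$$
\begin{aligned}
\|\rho\|_{X^1(J)}&=\|\rho\|_{L^\infty(J;H^1)}+\|\rho_t\|_{L^2(J;L^2)}+\|\rho(\cdot,0)\|_{H^1(J)}+\|\rho(\cdot,L)\|_{H^1(J)},\\
\|u\|_{X^2(J)}&=\|u\|_{L^\infty(J;H^1)}+\|u\|_{L^2(J;H^2)}+\|u_t\|_{L^2(J;L^2)}.
\end{aligned}
$$
Put $X_T=X^1(0,T)\times X^2(0,T)$. Both factors embed compactly in $C(\overline{\Omega_T})$. The first is an algebra, and the second has an equivalent Hilbert norm.

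States and controls are real, and we complexify when discussing eigenfunctions. Constants $C$ may depend on $b,L,T$ and $p$. We write
$$
\mathcal If(x)=\int_0^xf-\frac xL\int_0^Lf .
$$

### 1.3. Main results

The *critical set* is $\mathcal C=\mathcal C_1\cup\mathcal C_2$. A pair $(b,L)$ belongs to $\mathcal C_1$ if, for some $r\in(0,1)$ and some integer $n\ge1$,
$$
b^2=\tfrac12r(1+2r-r^2),\qquad L=\frac{4\pi n}{(1+r)\sqrt{(1-r)(1+3r)}}.\tag{1.5}
$$
It belongs to $\mathcal C_2$ if $b^2>9/2$ and, for some integers $n,l\ge1$,
$$
\begin{aligned}
b^4+8b^2+5&=(2\pi/L)^2(n^2+nl+l^2),\\
2\sqrt{2b^2-9}\,(b^4+3b^2+3)&=(2\pi/L)^3\,nl(n+l).
\end{aligned}\tag{1.6}
$$
In (1.5), $r\mapsto b$ is an increasing bijection of $(0,1)$. Thus every supersonic flow has an arithmetic progression of critical lengths.

**Theorem 1.2 (Dirichlet control on density).** *Let $b,L,T>0$ and consider (1.2)–(1.3).*

1. *If $T>L$ and $(b,L)\notin\mathcal C$, every $U_0\in H$ is steered to zero at time $T$ by some $h\in H_0^1(0,T)$ with $\|h\|_{H^1}\le C\|U_0\|_H$.*
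2. *If $T>L$ and $(b,L)\in\mathcal C_j$, the null-controllable states form a closed subspace of codimension $j$, independent of $T$.*
3. *If $T\le L$, the null-controllable states lie in a closed subspace of infinite codimension.*

*Hence the system is null-controllable if and only if $T>L$ and $(b,L)\notin\mathcal C$. The same condition characterizes approximate controllability.*

**Corollary 1.3.** *Suppose that $L=1$ and $b>0$, or that $1\le b^2\le9/2$ and $L>0$. Then (1.2)–(1.3) is null-controllable in $H$ exactly when $T>L$.*

**Theorem 1.4 (The nonlinear system).** *Let $T>L$ and $(b,L)\notin\mathcal C$. For every sufficiently small $U_0\in H^1(0,L)\times H_0^1(0,L)$, there are $h\in H^1(0,T)$ and a solution $U\in X_T$ of (1.1), (1.3) with*
$$
U(0)=U_0,\qquad U(T)=0,\qquad \|U\|_{X_T}\le C\|U_0\|_{H^1\times H^1}.
$$

The hypothesis $(b,L)\notin\mathcal C$ cannot be dropped. Let $b_*\approx0.544$ be the value given by (1.5) at the unique root $r\in(0,1)$ of $r^3-5r^2-r+1$.

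**Theorem 1.5 (Obstruction on the critical set).** *Let $(b,L)\in\mathcal C$, $b\ne b_*$ and $p''(1)\ne0$. There are $T>L$, $\varepsilon>0$ and $u_*\in C_c^\infty(0,L)$ such that, for $0<s<\varepsilon$, no solution of (1.1), (1.3) with $\|U\|_{X_T}\le\varepsilon$ satisfies $U(0)=(0,su_*)$ and $U(T)=0$.*

**Theorem 1.6 (Dirichlet control on velocity).** *For all $b,L>0$, the system (1.2), (1.4) is null-controllable in $H$ if and only if $T>L$. In that case one can take $q\in H_0^1(0,T)$.*

### 1.4. Literature on related controllability results

The closest work is that of Bhandari, Chowdhury, Dutta and Kumbhakar [2]. For $b=L=1$ and $T>1$, they prove null-controllability of (1.2)–(1.3) in $H^s_{per}\times L^2$, $s>1/2$. A later revision of their work, quoted here from memory, reaches $L^2$ data for $L=1$ under the restriction $b^4+8b^2+5<4\pi^2$. Theorem 1.2 decides the question for all $b$, $L$ and $T$, including $T=L$. The problem solved in Theorem 1.6 is posed as open in the concluding section of [2].

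Periodic problems with interior controls are studied in [3, 1, 11]. Kumbhakar [12] treats one boundary control acting as a jump in periodic conditions. For a density control he obtains null-controllability of mean-zero $L^2$ data above the crossing time, outside exceptional coefficients, and leaves the limiting time undecided.

For the nonlinear system, Ervedoza, Glass, Guerrero and Puel [5] prove local controllability in $H^3\times H^3$, and Ervedoza and Savel [6] in $H^1\times H^1$. Both papers control the boundary velocity as well as the density. Controllability with a single boundary control is stated as an open problem in [12]. In Theorem 1.4 the velocity stays fixed at both ends.

### 1.5. Our approach

We use neither a basis of eigenfunctions nor a moment problem. The effective velocity $u-b\int_0^x\rho$ solves a heat equation up to lower-order terms, and the outgoing density drives its boundary value at $x=L$. We first choose a smooth null-control for this heat equation. Since $T>L$, the transport equation can then deliver that control. The remaining error is compact in weighted spaces.

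The construction is stable under small changes of the transport velocity. This avoids the loss of a derivative in the nonlinear problem.

Several ingredients are borrowed:

- The effective flux and velocity are classical; see [10, 9].
- Combining Carleman weights with transport estimates follows [5].
- Finite-dimensional defects are removed by compactness–uniqueness. Abstract versions for null-controllability are in [11, 14]; we prove the version with source terms that we need.
- The entire-function test of Section 3 is Rosier's [15], and is used for $b=L=1$ in [2].
- Theorem 1.5 is in the spirit of the obstruction for the KdV equation in [4].
- Theorem 1.6 uses the flatness idea of [13].

### 1.6. Paper organization

Section 2 collects well-posedness results and Section 3 computes the critical set. Section 4 contains the main construction. Theorem 1.2 is proved in Section 5, Theorems 1.4 and 1.5 in Section 6, and Theorem 1.6 in Section 7. Two scalar lemmas are proved in the appendices.

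## 2. Well-posedness of the system

Let $\mathcal AU=(-\rho_x-bu_x,\ u_{xx}-u_x-b\rho_x)$, and let $A$ be its restriction to
$$
D(A)=\{U\in H^1\times(H^2\cap H_0^1):\rho(0)=0\}.
$$
We have $(AU,U)=-\|u_x\|^2-\frac12\rho(L)^2$. The equation $(1-A)U=F$ is a linear differential system of order three with three boundary conditions, so uniqueness implies existence. Hence $A$ generates a contraction semigroup $S(t)$.

The reflection $x\mapsto L-x$ conjugates $A$ to its formal adjoint, which is therefore the true adjoint:
$$
A^*(\sigma,v)=(\sigma_x+bv_x,\ v_{xx}+v_x+b\sigma_x),\qquad \sigma(L)=v(0)=v(L)=0.
$$
The observation operator is $\mathcal B^*(\sigma,v)=\sigma(0)$.

For (1.2)–(1.3) with right-hand sides $(G,F)$, the energy identity gives
$$
\begin{aligned}
\|U\|_E&:=\|U\|_{C([0,T];H)}+\|u_x\|_{L^2(\Omega_T)}+\|\rho(\cdot,L)\|_{L^2}\\
&\le C\big(\|U_0\|_H+\|h\|_{L^2}+\|G\|_{L^2(\Omega_T)}+\|F\|_{L^2(0,T;H^{-1})}\big).
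\end{aligned}\tag{2.1}
$$
This defines solutions for such data by density. By reflection, it also defines $\mathcal B^*S^*(\cdot)V_T\in L^2(0,T)$ for $V_T\in H$. With $V(t)=S^*(T-t)V_T$, we have
$$
(U(T),V_T)=(U_0,V(0))+\int_0^Th\,\mathcal B^*V\,dt+\int_0^T\langle(G,F),V\rangle\,dt.\tag{2.2}
$$

Now take $G=F=0$ and set
$$
w=u_x-b\rho,\qquad z=u-b\mathcal I\rho,\qquad g=\rho(\cdot,L),\qquad M=\int_0^L\rho\,dx.
$$
Then $M'=h-g$ and $w=z_x-bM/L$. The function $z$ vanishes at both ends, and
$$
z_t-z_{xx}+z_x=f:=b^2u+\tfrac bLM-b\big(1-\tfrac xL\big)h-b\tfrac xLg.\tag{2.3}
$$
Also $\rho_t+\rho_x+b^2\rho=-bw$. Extending $h,w$ by zero to $t<0$ and $\rho_0$ by zero to $x<0$, we obtain
$$
\rho(t,x)=e^{-b^2t}\rho_0(x-t)+e^{-b^2x}h(t-x)-b\int_0^xe^{-b^2s}w(t-s,x-s)\,ds.\tag{2.4}
$$

**Lemma 2.1.** *(i) If $u_0=0$, then $w\in L^2(0,T;H^1)$ and $u\in C([0,T];H^1)$. The map $(\rho_0,h)\mapsto(u,w)$ is compact from $L^2\times L^2$ to $L^2(\Omega_T)^2$.*

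*(ii) If $h=0$ and $\delta>0$, the map $U_0\mapsto\rho$ is bounded from $H$ to $L^\infty(L+\delta,T;H^1)$.*

*Proof.* By (2.1), $f$ is bounded in $L^2(\Omega_T)$ and $M$ in $H^1(0,T)$.

In case (i), $z(0)\in H_0^1$, so $z$ is bounded in $X^2(0,T)$. Moreover $\mathcal I\rho$ is bounded in $C([0,T];H^1)\cap H^1(\Omega_T)$. The Aubin–Lions and Rellich theorems give the compactness.

In case (ii), parabolic smoothing bounds $w$ in $L^2(\delta,T;H^1)$. It remains to differentiate (2.4) in $x$. ∎

The next lemma is proved in Appendix A.

**Lemma 2.2.** *Let $a\in X^2(0,T)$ vanish at $x=0,L$, with $|a|\le1/2$. Let $c,f\in L^2(0,T;H^1)$, $j\in H^1(0,T)$, $\kappa\in\{0,1\}$, and $\rho_0\in H^1$ with $\rho_0(0)=\kappa\rho_0(L)+j(0)$. The problem*
$$
\rho_t+(1+a)\rho_x+c\rho=f,\qquad \rho(t,0)=\kappa\rho(t,L)+j(t),\qquad\rho(0)=\rho_0
$$
*has a unique solution in $X^1(0,T)$. For $0<t\le T$,*
$$
\|\rho\|_{X^1(0,t)}\le C\big(\|\rho_0\|_{H^1}+\|f\|_{L^2(0,t;H^1)}+\|j\|_{H^1(0,t)}\big).\tag{2.5}
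$$
*Every solution in $X^1(0,T)$, even with $f$ only in $L^2(\Omega_T)$, satisfies*
$$
\|\rho\|_{L^\infty(0,t;L^2)}+\sum_{x=0,L}\|\rho(\cdot,x)\|_{L^2(0,t)}\le C\big(\|\rho_0\|_{L^2}+\|f\|_{L^2(\Omega_t)}+\|j\|_{L^2(0,t)}\big).\tag{2.6}
$$
*The constants are uniform in $t$ and for $a,c$ in bounded sets.*

The change $(t,x)\mapsto(T-t,L-x)$ gives the corresponding backward statement, with estimates on $(t,T)$.

## 3. The unobservable eigenfunctions of the adjoint operator

Call an eigenfunction $\Phi=(\xi,\eta)$ of $A^*$ *unobservable* if $\mathcal B^*\Phi=0$. This means
$$
\xi'+b\eta'=\lambda\xi,\qquad\eta''+\eta'+b\xi'=\lambda\eta,\qquad \xi=\eta=0\ \text{ at }x=0,L.\tag{3.1}
$$

**Proposition 3.1.** *Unobservable eigenfunctions exist if and only if $(b,L)\in\mathcal C$. Their eigenvalues are*
$$
\lambda=-\tfrac12(1-r^2)(1+r)\ \text{ on }\mathcal C_1,\qquad\lambda=-2-b^2\pm i\sqrt{b^4+2b^2+2}\ \text{ on }\mathcal C_2.
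$$
*For each of these, $\Phi$ is unique up to a factor, and there is no $\tilde\Phi\in D(A^*)\cap\ker\mathcal B^*$ with $(A^*-\lambda)\tilde\Phi=\Phi$.*

*Proof.* **Step 1: a condition on a cubic.** If $\lambda=0$, then $\xi=-b\eta$ and $\eta''+(1-b^2)\eta'=0$, which forces $\Phi=0$. So let $\lambda\ne0$. Put $\hat f(m)=\int_0^Le^{-mx}f\,dx$ and
$$
P(m)=(m-\lambda)(m^2+m-\lambda)-b^2m^2=m^3+(1-b^2-\lambda)m^2-2\lambda m+\lambda^2.
$$
Transforming (3.1) gives
$$
(\hat\xi,\hat\eta)(m)=(-bm,\ m-\lambda)\,\frac{\eta'(0)-\eta'(L)e^{-mL}}{P(m)}.\tag{3.2}
$$
The left side is entire and $P(0)\neq0$. If $\Phi\ne0$, the roots $m_j$ of $P$ are therefore simple and
$$
e^{m_1L}=e^{m_2L}=e^{m_3L}.\tag{3.3}
$$
Furthermore $\eta'(0)\neq0$, and this number determines $\Phi$.

Conversely, suppose the roots are simple and satisfy (3.3). Then
$$
\Phi=\sum_j(-bm_j,\ m_j-\lambda)\frac{e^{m_jx}}{P'(m_j)}
$$
is a nonzero solution of (3.1), because $\sum1/P'(m_j)=\sum m_j/P'(m_j)=0$.

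**Step 2: solving (3.3).** Put $3s=1-b^2-\lambda$. Then $P(X-s)=X^3+c_1X+c_0$, with
$$
c_1=-2\lambda-3s^2=1+2b^2-3(s-1)^2,\qquad c_0=2s^3+2\lambda s+\lambda^2.
$$
The roots in $X$ sum to zero. Under (3.3) they are distinct and purely imaginary, so $c_1>0$ and $\Re c_0=0$. In particular, either $s$ is real or $s=1+iy$ with $y\in\mathbb R\setminus\{0\}$.

Suppose $s$ is real. Then $c_0=0$ and the roots are $0,\pm i\sqrt{c_1}$. We have $2\lambda=-c_1-3s^2<0$ and $\lambda^2=s(c_1+s^2)$, so $s>0$. Write $\lambda=-s(1+r)$. The equation $c_0=0$ becomes $2s=1-r^2$. Thus $|r|<1$ and
$$
c_1=\tfrac14(1+r)^2(1-r)(1+3r),\qquad b^2=\tfrac12r(1+2r-r^2).
$$
Both are positive exactly when $0<r<1$. Condition (3.3) reads $L\sqrt{c_1}=2\pi n$, which is (1.5).

Suppose $s=1+iy$. Then $\lambda=-2-b^2-3iy$, and
$$
c_1=1+2b^2+3y^2,\qquad c_0=(b^4+2b^2+2-9y^2)+iy(8+4b^2-2y^2).
$$
Hence $9y^2=b^4+2b^2+2$. The roots are $i\theta_j$, where $\theta_j^3-c_1\theta_j-\Im c_0=0$. Substitution gives
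$$
3c_1=b^4+8b^2+5,\qquad4c_1^3-27(\Im c_0)^2=4(2b^2-9)(b^4+3b^2+3)^2.
$$
For three real roots with consecutive gaps $d_1,d_2$, these two quantities equal $d_1^2+d_1d_2+d_2^2$ and $(d_1d_2(d_1+d_2))^2$. They also determine the cubic up to $\theta\mapsto-\theta$. So in this case (3.3) is equivalent to (1.6).

**Step 3: no Jordan chain.** Suppose $\tilde\Phi=(\tilde\xi,\tilde\eta)$ exists. Transform its two equations at $m=m_j$ and add them with coefficients $-bm$ and $m-\lambda$. This gives
$$
-bm\hat\xi+(m-\lambda)(\hat\eta+d)=0,\qquad d=\tilde\eta'(0)-\tilde\eta'(L)e^{-m_1L}.
$$
At $m_j$ the fraction in (3.2) equals $L\eta'(0)/P'(m_j)$. Using $P(m_j)=0$ and $m_j\ne\lambda$, we obtain
$$
L\eta'(0)(m^2+2m-2\lambda)+dP'(m)=0
$$
at three distinct points, hence identically. The leading and constant coefficients give $L\eta'(0)+3d=L\eta'(0)+d=0$. This contradicts $\eta'(0)\ne0$. ∎

## 4. A right inverse up to a compact error

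Fix $T>L$ and write $\tau=T-t$. The following lemma supplies a smooth boundary null-control for the heat equation with a rough source. It is proved in Appendix B.

**Lemma 4.1.** *There are a smooth, positive, decreasing function $\phi$ on $[0,L]$ and a number $k>\phi(0)/2$ with the following property. Set*
$$
W=\tau e^{\phi(x)/\tau},\qquad \mathcal F=\{F:\ \tau^{1/2}WF\in L^2(\Omega_T)\}.
$$
*There is a linear map $F\mapsto z$ on $\mathcal F$ such that $z_t-z_{xx}=F$, $z(0,\cdot)=0$, $z(\cdot,0)=0$ and, with $\gamma=z(\cdot,L)$,*
$$
\|Wz_x\|_{L^2(\Omega_T)}+\sup_{0\le t<T}e^{k/\tau}\big(\|z\|_{X^2(t,T)}+\|\gamma\|_{H^2(t,T)}\big)\le C\|F\|_{\mathcal F}.
$$

For $i=1,2$, define $\mathcal X^i$ by the norm $\sup_{t<T}e^{k/\tau}\|\cdot\|_{X^i(t,T)}$. Elements of $\mathcal X^2$ are also required to vanish at $x=0,L$. Put
$$
\mathcal X=\mathcal X^1\times\mathcal X^2,\qquad\mathcal G=\{G:e^{2k/\tau}G\in L^2(0,T;H^1)\},\qquad\mathcal Y=\mathcal G\times\mathcal F.
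$$
Elements of $\mathcal X$ vanish at $t=T$, and $\mathcal Y$ is a Hilbert space. Since $2k>\max\phi$, summation over the intervals $T/(n+1)<\tau<T/n$ gives
$$
\|F\|_{\mathcal F}\le C\sup_{t<T}e^{2k/\tau}\|F\|_{L^2(t,T;L^2)}.\tag{4.1}
$$
For a frozen velocity $a\in\mathcal X^2$, let
$$
\mathcal L_aU=\big(\rho_t+((1+a)\rho)_x+bu_x,\ \ u_t-u_{xx}+u_x+b\rho_x\big).
$$

**Proposition 4.2.** *For $a$ in a small closed ball of $\mathcal X^2$ centered at $0$, there are uniformly bounded linear maps $\mathcal P_a:\mathcal Y\to\mathcal X$, with $(\mathcal P_aY)(0)=0$, such that:*

1. *$\mathcal L_0\mathcal P_0$ is a Fredholm operator on $\mathcal Y$;*
2. *$\|\mathcal L_a\mathcal P_a-\mathcal L_0\mathcal P_0\|_{\mathcal Y\to\mathcal Y}\le C\|a\|_{\mathcal X^2}$;*
3. *if $a_n\rightharpoonup a$ in $X^2(0,T)$ within this ball and $Y_n\rightharpoonup Y$ in $\mathcal Y$, then $\mathcal P_{a_n}Y_n\to\mathcal P_aY$ uniformly.*

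*Proof.* We have $(\partial_t+\partial_x)\log W=\phi/\tau^2+(\phi'-1)/\tau$. We can therefore choose $T_1\in(L,T)$ with $T-T_1<L$ and
$$
W_t+W_x\ge0\quad\text{for }t\ge T_1.\tag{4.2}
$$
Let $Y=(G,F)$ with $\|Y\|_{\mathcal Y}\le1$, and take $z,\gamma$ from Lemma 4.1.

**Step 1: the density.** By Lemma 2.2, the equation
$$
\rho_t+((1+a)\rho)_x+b^2\rho=G-bz_x\tag{4.3}
$$
has a forward solution $\rho^+$ and a backward solution $\rho^-$ with
$$
\rho^+(0,\cdot)=0,\quad\rho^+(\cdot,0)=0;\qquad\rho^-(T,\cdot)=0,\quad\rho^-(\cdot,L)=\rho^-(\cdot,0)+\gamma'/b.
$$
By (2.5), $\|\rho^+\|_{X^1(0,T)}+\|\rho^-\|_{\mathcal X^1}\le C$.

Fix a smooth function $\chi_0$ with $\chi_0(0)=1$ and $\chi_0(t)=0$ for $t\ge(T_1-L)/2$. Solve
$$
\zeta_t+(1+a)\zeta_x=0,\qquad\zeta(0,\cdot)=1,\qquad\zeta(\cdot,0)=\chi_0 .
$$
For small $a$, characteristics cross the interval in time less than $(T_1+L)/2$. Hence $\zeta=0$ for $t\ge T_1$. The function
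$$
\rho=\zeta\rho^++(1-\zeta)\rho^-
$$
solves (4.3), vanishes at $t=0$, equals $\rho^-$ for $t\geq T_1$, and is bounded in $\mathcal X^1$.

**Step 2: the velocity and the error.** Define
$$
R=\int_0^x\rho,\qquad\mu=\gamma+bR(\cdot,L),\qquad u=z+bR-\frac xL\mu,\qquad\mathcal P_aY=(\rho,u).
$$
Then $u$ vanishes at $x=0,L$ and at $t=0$, and it is bounded in $\mathcal X^2$. Put $h=\rho(\cdot,0)$ and $\vartheta=\gamma'+b(h-\rho(\cdot,L))$. Integrating (4.3) in $x$ yields
$$
R_t+(1+a)R_x+b^2R=h-bz+\int_0^xG,\qquad\mu'+b^2\mu=\vartheta+b\int_0^LG.\tag{4.4}
$$
Together with $u_x=z_x+b\rho-\mu/L$, these identities give
$$
\begin{aligned}
\mathcal L_a\mathcal P_aY&=(G,\ F+b\mathcal IG)+K_aY,\\
K_aY&=\Big(-\frac{b\mu}L,\ \ z_x+bh-b^2u-ba\rho-\frac{x\vartheta+\mu}L\Big).
\end{aligned}\tag{4.5}
$$
On $(T_1,T)$ we have $\vartheta=0$, and $\mu(T)=0$. On that interval $\mu$ is therefore independent of $a$, and
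$$
|\mu(t)|\le C\sqrt\tau\,e^{-2k/\tau}.\tag{4.6}
$$

**Step 3: compactness.** The map $(G,F)\mapsto(G,F+b\mathcal IG)$ is an automorphism of $\mathcal Y$. To prove (1), it suffices to show that $K_0$ is compact.

Take $a=0$ and work first on $(T_1,T)$. The characteristic from $(t,0)$ reaches time $T$ inside the interval, so
$$
h(t)=-\int_0^{T-t}e^{b^2s}(G-bz_x)(t+s,s)\,ds.
$$
By (4.2) and Lemma 4.1, $\|W(\cdot,0)h\|_{L^2}\le C$. Since $W$ decreases in $x$, $Wh$ and $W\int_0^xG$ are bounded in $L^2$, and
$$
|(Wz)(t,x)|\le\int_0^L|(Wz_x)(t,y)|\,dy.
$$
The last inequality bounds both $Wz$ and $W(\cdot,L)\gamma$ in $L^2$.

Now integrate the first equation of (4.4) backward along characteristics, from $R(T,\cdot)=0$ and $R(\cdot,L)=(\mu-\gamma)/b$. By (4.2) and (4.6), $WR$ is bounded in $L^2$, and hence so is $Wu$.

Thus $W$ times the second component of $K_0Y$ is bounded in $L^2$, whereas the norm of $\mathcal F$ has the extra factor $\tau^{1/2}$. With (4.6), this gives
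$$
\|\mathbf 1_{\{t>T-\epsilon\}}K_0Y\|_{\mathcal Y}\le C\sqrt\epsilon.
$$
For $t<T-\epsilon$ the weights are bounded. The functions $z,u$ are bounded in $X^2(0,T)$, and $h,\vartheta,\mu$ in $H^1(0,T)$. So $\mathbf 1_{\{t<T-\epsilon\}}K_0$ is compact, and therefore $K_0$ is compact.

**Step 4: dependence on $a$.** The functions $z,\gamma$ do not depend on $a$. Subtract from each of $\rho^+,\rho^-,\zeta$ its counterpart for $a=0$. The differences solve the problems for $a=0$ with homogeneous data and with respective sources
$$
-(a\rho^+)_x,\qquad-(a\rho^-)_x,\qquad-a\zeta_x.
$$
These are $O(\|a\|_{\mathcal X^2})$ in $L^2(\Omega_T)$. In addition,
$$
\|(a\rho^-)_x\|_{L^2(t,T;L^2)}\le C\|a\|_{\mathcal X^2}e^{-2k/\tau}.
$$
By (2.6), the difference $d$ of the two densities $\rho$ satisfies
$$
\|d\|_{L^\infty(t,T;L^2)}+\sum_{x=0,L}\|d(\cdot,x)\|_{L^2(t,T)}\le C\|a\|_{\mathcal X^2}e^{-2k/\tau}.
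$$
The same bound follows in $L^2(t,T;L^2)$ for the differences of $h,u,\vartheta,\mu$, and it holds for $a\rho$. So (4.1) controls the second component of $(K_a-K_0)Y$. The first component is independent of $x$ and vanishes for $t>T_1$, so it is $O(\|a\|_{\mathcal X^2})$ in $\mathcal G$. This proves (2).

**Step 5: continuity.** In the situation of (3), $a_n\to a$ uniformly, $z_n\rightharpoonup z$ in $X^2$, and $\gamma_n\rightharpoonup\gamma$ in $H^2$. The functions $\rho_n^\pm,\zeta_n$ are bounded in $X^1(0,T)$. Subsequences therefore converge uniformly and weakly in $H^1(\Omega_T)$. The limits solve the limiting transport problems, so uniqueness identifies them. The formula for $u$ then gives (3). ∎

## 5. Null-controllability of the linearized system: control on density

### 5.1. Unique continuation

Let
$$
\mathcal Z_T=\{V\in H:\ \mathcal B^*S^*(\cdot)V=0\text{ on }(0,T)\},\qquad\mathcal Z=\bigcap_{T>0}\mathcal Z_T.
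$$

**Lemma 5.1.** *For every $T>L$ we have $\mathcal Z_T=\mathcal Z$. This space has dimension $j$ on $\mathcal C_j$ and dimension $0$ outside $\mathcal C$.*

*Proof.* Let $V_T\in\mathcal Z_T$. By (2.2), the functional
$$
Y\mapsto\int_0^T(Y(t),S^*(T-t)V_T)\,dt
$$
annihilates the range of $\mathcal L_0\mathcal P_0$. It is nonzero if $V_T\ne0$. Thus $\dim\mathcal Z_T<\infty$ for each $T>L$.

The spaces $\mathcal Z_T$ decrease with $T$. Given $T>L$, we can therefore find $L<T'<T''<T$ with $\mathcal Z_{T'}=\mathcal Z_{T''}$. This space is invariant under $S^*(t)$ for $t\le T''-T'$, hence for all $t$. Consequently $\mathcal Z_{T'}=\mathcal Z_T=\mathcal Z$.

Being finite-dimensional and invariant, $\mathcal Z$ lies in $D(A^*)\cap\ker\mathcal B^*$ and is invariant under $A^*$. By Proposition 3.1, its complexification is the span of the unobservable eigenfunctions. ∎

### 5.2. The system with source terms

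Let $\mathcal D\subset\mathcal X$ consist of the smooth pairs $(\rho,u)$ on $\overline{\Omega_T}$ that vanish near $t=0$ and $t=T$, with $u=0$ at $x=0,L$. Set
$$
\mathcal E=\mathcal L_0\mathcal P_0\mathcal Y+\mathcal L_0\mathcal D.
$$
By the Fredholm property, $\mathcal E$ is closed, and $\mathcal D$ can be replaced here by a finite-dimensional subspace $\mathcal D_0$. The surjection $(Y_1,d)\mapsto\mathcal L_0(\mathcal P_0Y_1+d)$ from $\mathcal Y\times\mathcal D_0$ onto $\mathcal E$ has a bounded linear right inverse $Y\mapsto(Y_1,d)$.

Define $\mathcal S_aY=\mathcal P_aY_1+d$. Since $(\mathcal L_a-\mathcal L_0)(\rho,u)=((a\rho)_x,0)$, Proposition 4.2 gives, for $Y\in\mathcal E$,
$$
\|\mathcal S_aY\|_{\mathcal X}\le C\|Y\|_{\mathcal Y},\qquad\|\mathcal L_a\mathcal S_aY-Y\|_{\mathcal Y}\le C\|a\|_{\mathcal X^2}\|Y\|_{\mathcal Y}.\tag{5.1}
$$

**Lemma 5.2.** *If $Y\in\mathcal Y$ and $Y(t)\perp\mathcal Z$ for almost every $t$, then $Y\in\mathcal E$. In particular, $\mathcal E=\mathcal Y$ outside $\mathcal C$.*

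*Proof.* A functional annihilating $\mathcal E$ is represented by some $V=(\sigma,v)\in L^2_{loc}([0,T);(H^1)'\times L^2)$. It suffices to prove that $V(t)\in\mathcal Z$ almost everywhere.

Let $V^\epsilon$ be a mollification of $V$ in time, defined on $(\epsilon,T-\epsilon)$. Testing against $\mathcal L_0\mathcal D$ gives
$$
\langle V^\epsilon_t,\Phi\rangle+\langle V^\epsilon,\mathcal A\Phi\rangle=0\tag{5.2}
$$
for all smooth $\Phi=(\xi,\eta)$ with $\eta(0)=\eta(L)=0$. For $\Phi=(\int_0^x\psi,0)$ this reads
$$
\langle\sigma^\epsilon,\psi\rangle=\Big\langle\sigma_t^\epsilon,\int_0^x\psi\Big\rangle-b(v^\epsilon,\psi).
$$
The right side is continuous in $\psi\in L^2$. Hence $V^\epsilon$ is smooth in time with values in $H$.

By density, (5.2) holds for $\Phi\in D(A)$. So $V^\epsilon(t)\in D(A^*)$ and $-V_t^\epsilon=A^*V^\epsilon$. Taking $\xi(0)\ne0$ in (5.2) and integrating by parts gives $\mathcal B^*V^\epsilon=0$.

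By Lemma 5.1, $V^\epsilon(t)\in\mathcal Z$ for $L+\epsilon<t<T-\epsilon$. Invariance extends this to the earlier times. Now let $\epsilon\to0$. ∎

### 5.3. Proof of the null-controllability result

*Proof of Theorem 1.2.* Let $T>L$. We show that the null-controllable states are exactly $\mathcal Z^\perp$. Necessity follows from (2.2) and $S^*(T)\mathcal Z=\mathcal Z$.

Conversely, let $U_0\perp\mathcal Z$. Choose a smooth $\chi(t)$ equal to $1$ near $[0,L]$ and to $0$ near $T$. By Lemma 2.1(ii), $Y=\chi'(t)S(t)U_0$ satisfies $\|Y\|_{\mathcal Y}\le C\|U_0\|_H$. By Lemma 5.2, $Y\in\mathcal E$. Then
$$
U=\chi(t)S(t)U_0-\mathcal S_0Y
$$
solves (1.2), starts from $U_0$ and vanishes at $T$. Its inflow density is that of $-\mathcal S_0Y$, which belongs to $H_0^1(0,T)$ and has the required bound. With Lemma 5.1, this proves (1) and (2).

For (3) it suffices to take $T=L$. For $h=0$, consider the map $\mathcal O:U_0\mapsto\rho(\cdot,L)\in L^2(0,L)$. By (2.4) and Lemma 2.1(i), $\rho_0\mapsto\mathcal O(\rho_0,0)$ is a compact perturbation of the isomorphism $\rho_0\mapsto e^{-b^2t}\rho_0(L-t)$. Its range thus has finite codimension. So for every $u_0$ in a subspace of finite codimension, some $\rho_0$ satisfies $\mathcal O(\rho_0,u_0)=0$. After the reflection $x\mapsto L-x$, this shows that $\dim\mathcal Z_L=\infty$.

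On the other hand, $\mathcal Z_L\cap\ker S^*(L)\subset\mathcal Z$ is finite-dimensional. Therefore $S^*(L)\mathcal Z_L$ is infinite-dimensional. By (2.2), every null-controllable state is orthogonal to it, which proves (3).

Finally, (2.2) shows that approximate controllability is equivalent to $\mathcal Z_T=\{0\}$. This holds exactly when $T>L$ and $(b,L)\notin\mathcal C$. ∎

*Proof of Corollary 1.3.* No critical pair has $1\le b^2\le9/2$, and (1.5) forces $L>1$. Eliminating $L$ from (1.6) gives a polynomial equation of degree six in $b^2$ with integer coefficients. So on $\mathcal C_2$ both $b$ and $L/\pi$ are algebraic, which excludes $L=1$. ∎

## 6. The nonlinear system: control on density

For uniformly small $\rho$ we have
$$
|\mathcal N(U)|\le C(|\rho|+|u|)(|u_t|+|u_x|+|\rho_x|).\tag{6.1}
$$
By (4.1), this implies $\|\mathcal N(U)\|_{\mathcal F}\le C\|U\|_{\mathcal X}^2$ for small $U\in\mathcal X$.

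### 6.1. Outside the critical set

*Proof of Theorem 1.4.* Put $\varepsilon=\|U_0\|_{H^1\times H^1}$. For small $a\in\mathcal X^2$, use Lemma 2.2 to solve
$$
\check\rho_t+((1+a)\check\rho)_x=0,\qquad\check\rho(0)=\rho_0,\qquad\check\rho(t,0)=\rho_0(0).
$$
Let $\check u$ solve the homogeneous Dirichlet heat equation with initial value $u_0$. With $\chi$ as above, set $U^a=\chi(\check\rho,\check u)$. Then
$$
\mathcal L_aU^a=\big(\chi'\check\rho+b\chi\check u_x,\ \ \chi'\check u+\chi(\check u_x+b\check\rho_x)\big),
$$
so $\|U^a\|_{\mathcal X}+\|\mathcal L_aU^a\|_{\mathcal Y}\le C\varepsilon$.

Consider the set
$$
\mathbb B=\{(a,Y):\|a\|_{\mathcal X^2}\le C_1\varepsilon,\ \|Y\|_{\mathcal Y}\le C_0\varepsilon\}.
$$
It is convex and weakly compact in $X^2(0,T)\times\mathcal Y$, and its weak topology is metrizable. Since $\mathcal E=\mathcal Y$, we may define on $\mathbb B$
$$
U=(\rho,u)=U^a+\mathcal S_aY,\qquad\Theta(a,Y)=\big(u,\ Y-\mathcal L_aU+(0,\mathcal N(U))\big).
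$$
By (5.1), $\|U\|_{\mathcal X}\le C(1+C_0)\varepsilon$, and the second component of $\Theta$ has norm at most
$$
C\varepsilon+C\big(C_0C_1+(1+C_0)^2\big)\varepsilon^2.
$$
Choose $C_0=2C$ and $C_1=C(1+C_0)$. For small $\varepsilon$, $\Theta$ maps $\mathbb B$ into itself.

Suppose $(a_n,Y_n)\rightharpoonup(a,Y)$ in $\mathbb B$. Proposition 4.2(3), and the same argument applied to $\check\rho$, show that $U_n\to U$ uniformly. As $U_n$ is bounded in $X_T$, the derivatives occurring in $\mathcal L_{a_n}U_n$ and $\mathcal N(U_n)$ converge weakly in $L^2$. Each product contains only one such derivative. So $\Theta(a_n,Y_n)\to\Theta(a,Y)$ in distributions, and hence weakly.

The Schauder–Tychonoff theorem gives a fixed point. There $a=u$ and $\mathcal L_uU=(0,\mathcal N(U))$, which is (1.1). Moreover $U(0)=U_0$ and $U(T)=0$. We take $h=\rho(\cdot,0)\in H^1(0,T)$. The density $1+\rho/b$ is positive because $U$ is small. ∎

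### 6.2. On the critical set

**Lemma 6.1.** *If $h\in L^2(0,L)$ steers (1.2)–(1.3) from $0$ to $0$ in time $L$, then $h=0$.*

*Proof.* Let $\mathcal K$ be the closed subspace of such controls, and use the notation of Section 2. For $h\in\mathcal K$ and $0<t<L$, formula (2.4) gives
$$
h(t)=b\int_t^Le^{b^2(s-t)}w(s,s-t)\,ds,\qquad g(t)=-b\int_0^te^{b^2(s-t)}w(s,L-t+s)\,ds.
$$
Since $w\in L^2(0,L;H^1)$, both functions lie in $H^1(0,L)$. Also $h(L)=0$ and $g(L)=-e^{-b^2L}h(0)$. In particular, the source $f$ in (2.3) belongs to $C([0,L];H^1)$.

Test (2.3) against $\psi_n=e^{-x/2}\sin(n\pi x/L)$. Since $z$ vanishes at times $0$ and $L$,
$$
\int_0^L\nu_ne^{-\nu_n(L-t)}\,\frac{n\pi}L(f(t),\psi_n)\,dt=0,\qquad\nu_n=\frac{n^2\pi^2}{L^2}+\frac14 .
$$
Integration by parts and the Riemann–Lebesgue lemma give, uniformly in $t$,
$$
\frac{n\pi}L(f(t),\psi_n)=f(t,0)-(-1)^ne^{-L/2}f(t,L)+o(1).
$$
Letting $n\to\infty$ through even and odd values yields $f(L,L)=0$. But $f(L,L)=-bg(L)$, so $h(0)=0$.

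Thus $\mathcal K\subset H_0^1(0,L)$. By the closed graph and Rellich theorems, $\mathcal K$ is finite-dimensional. Extending $h$ by zero and differentiating the solution in time shows that $h'\in\mathcal K$. So $h$ solves a linear differential equation with constant coefficients, and all its derivatives vanish at $0$. Hence $h=0$. ∎

*Proof of Theorem 1.5.* **Step 1: a nonzero coefficient.** Take an unobservable eigenfunction $(\xi,\eta)$ with eigenvalue $\lambda$. Put $m_*=\lambda+2b^2$ and
$$
c_*=\int_0^Le^{-m_*x}\eta'(x)\,dx=m_*\hat\eta(m_*).
$$
By (3.2), the zeros of $\hat\eta$ other than $\lambda$ are the points of $m_1+\frac{2\pi i}L\mathbb Z$ that are not roots of $P$.

- On $\mathcal C_1$ none of these points is real, while $m_*$ is real. Moreover $m_*=0$ only if $r^3-5r^2-r+1=0$.
- On $\mathcal C_2$ these points have real part $-1$, while $\Re m_*=b^2-2>0$.

Hence $c_*\ne0$. Normalize the eigenfunction so that $p''(1)c_*=2b^2$. Choose a real $u_*\in C_c^\infty(0,L)$ such that $\int u_*\eta$ is nonzero and has nonnegative real part.

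**Step 2: an exact identity.** For a solution of (1.1), put $j=(1+\rho/b)u$. Then
$$
\rho_t+(\rho+bj)_x=0,\qquad j_t+(j+ju+b\rho+\Pi(\rho))_x=u_{xx}.
$$
Multiply by $e^{-\lambda t}\xi$ and $e^{-\lambda t}\eta$, integrate, and use (3.1). If $U(0)=(0,su_*)$ and $U(T)=0$, we obtain
$$
-s\int_0^Lu_*\eta=\iint_{\Omega_T}e^{-\lambda t}\Big[(ju+\Pi(\rho))\eta'-\frac1b\rho u\,\eta''\Big].\tag{6.2}
$$

**Step 3: passage to the limit.** If the theorem fails, there are such solutions $U_n$ with $T_n\downarrow L$, $0<s_n\to0$ and $\varepsilon_n=\|U_n\|_{X_{T_n}}\to0$. Extend them by zero to $(0,2L)$. Let $h_n$ be their controls and $\delta_n=\|h_n\|_{L^2}$. Let $U_n^\ell$ be the solution of the linear system with control $h_n$ and zero initial state.

By (6.1) and $L^1\subset H^{-1}$,
$$
\|(u_n\rho_n)_x\|_{L^2(L^2)}+\|\mathcal N(U_n)\|_{L^2(H^{-1})}\le C\varepsilon_n\|U_n\|_E .
$$
For large $n$, (2.1) therefore gives
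$$
\|U_n\|_E\le C(s_n+\delta_n),\qquad\|U_n-U_n^\ell\|_E\le C(s_n+\varepsilon_n\delta_n).
$$
Identity (6.2) yields $s_n\le C(s_n+\delta_n)^2$. So $0<s_n\le C\delta_n^2$, and $\|U_n-U_n^\ell\|_E=o(\delta_n)$.

Put $\tilde h_n=h_n/\delta_n$. Any weak limit of $\tilde h_n$ is supported in $[0,L]$, and the corresponding linear solution vanishes for $t\ge L$. By Lemma 6.1, $\tilde h_n\rightharpoonup0$. Lemma 2.1(i) and (2.4) now give
$$
\frac{u_n}{\delta_n}\to0\ \text{ in }L^2(\Omega_{2L}),\qquad\frac{\rho_n}{\delta_n}-e^{-b^2x}\tilde h_n(t-x)\to0\ \text{ in }C([0,2L];L^2).
$$
At $t=T_n$, the second relation shows that $\|\tilde h_n\|_{L^2(T_n-L,T_n)}\to0$. The probability measures $\tilde h_n^2\,dt$ thus converge to the Dirac mass at $0$.

Finally, $\Pi(\rho_n)=\big(p''(1)/(2b^2)+o(1)\big)\rho_n^2$ uniformly. After division by $\delta_n^2$, the right side of (6.2) tends to $p''(1)c_*/(2b^2)=1$. The left side has nonpositive real part, a contradiction. ∎

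## 7. Null-controllability for the velocity case

In this section a hat denotes the Laplace transform in time, and controls are extended by zero. Solutions of (1.2), (1.4) are defined through the lifting $(0,xq/L)$. They are continuous and bounded with values in $H$ when $q\in H_0^1(0,T)$, and with values in $D(A^*)'$ when $q\in L^2(0,T)$.

*Proof of Theorem 1.6.* **Step 1: the transformed system.** For $\Re s>0$, the vector $Y=(\hat\rho,\hat u,\hat u_x-b\hat\rho)$ is the unique solution of
$$
Y'=\mathsf M(s)Y+\begin{pmatrix}\rho_0\\0\\-u_0\end{pmatrix},\qquad\mathsf M(s)=\begin{pmatrix}-s-b^2&0&-b\\b&0&1\\b&s&1\end{pmatrix},\tag{7.1}
$$
with $Y_1(0)=Y_2(0)=0$ and $Y_2(L)=\hat q$. The solution with $Y(0)=(0,0,\alpha)$ satisfies $Y_2(L)=\Delta(s)\alpha+\Psi(s)$, where $\Delta$ and $\Psi$ are entire.

The characteristic polynomial of $\mathsf M$ is $Q(m)=(m+s)(m^2-m-s)+b^2m^2$. By Rouché's theorem, for large $|s|$ its roots are
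$$
m_0=-s-b^2+O(|s|^{-1}),\qquad m_\pm=\pm\sqrt s+O(1).
$$
Thus $Q'(m_0)=s^2(1+O(|s|^{-1}))$ and $|Q'(m_\pm)|\asymp|s|^{3/2}$. Unitary triangularization of $\mathsf M$ gives
$$
\|e^{x\mathsf M(s)}\|\le Ce^{L\max(-\Re s,0)+C\sqrt{|s|}}\qquad(0\le x\le L,\ s\in\mathbb C).\tag{7.2}
$$
By residues, $\Delta=\Delta_0+\Delta_++\Delta_-$ and $\Psi=\Psi_0+\Psi_++\Psi_-$, where
$$
\Delta_j=\frac{(m_j+s)e^{m_jL}}{Q'(m_j)},\qquad\Psi_j=\int_0^Le^{m_j(L-x)}\,\frac{bm_j\rho_0-(m_j+s)u_0}{Q'(m_j)}\,dx.
$$
For $|\arg s|\le3\pi/4$ and large $|s|$, these terms are holomorphic and
$$
|\Delta_\pm|\asymp|s|^{-1/2}e^{\pm L\Re\sqrt s},\qquad|\Delta_0|\asymp|s|^{-2}e^{-L\Re s},\qquad\alpha_1:=-\frac{\Psi_++\Psi_-}{\Delta_++\Delta_-}=O(|s|^{-1/4}).\tag{7.3}
$$
Fix a large $s_0$. For $\Re s\ge s_0$ we have $|\Delta|\asymp|\Delta_+|$. Write $-\Psi/\Delta=\alpha_1+\alpha_2$ there. Then
$$
s\Delta\alpha_2=-s\Psi_0-s\Delta_0\alpha_1=b\int_0^Le^{-(s+b^2)(L-x)}\rho_0\,dx+O(|s|^{-1}).\tag{7.4}
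$$

**Step 2: $T>L$.** Inverse Laplace transformation along the rays $s_0+e^{\pm3\pi i/4}\mathbb R_+$ gives $\alpha_1=\hat f_1$. Here $f_1$ is holomorphic for $|\arg t|<\pi/8$, with $|f_1(t)|\le C|t|^{-3/4}e^{s_0\Re t}$. By (7.4), $\alpha_2=O(e^{-L\Re\sqrt s})$ in the half-plane. So $\alpha_2=\hat f_2$ for a function $f_2$ supported in $t\ge0$.

Choose a cutoff $\chi$ of Gevrey order $3/2$, equal to $1$ near $0$ and supported in $|t|<T-L$. Put $f=f_1+f_2$ on $t>0$, and define the entire functions
$$
\beta=\widehat{\chi f},\qquad\mathsf q=\Delta\beta+\Psi.
$$
On the line $s=s_0+1+iy$ we have
$$
\mathsf q=-\Delta\,\widehat{(1-\chi)f},\qquad|s\Delta|\asymp N(y):=(1+|y|)^{1/2}e^{L\sqrt{|y|/2}}.
$$

By Cauchy's estimates, the $n$-th derivative of $e^{-(s_0+1)t}(1-\chi)f_1$ has $L^1$ norm at most $C^{n+1}n!^{3/2}$. Its Fourier transform is therefore $O(e^{-c|y|^{2/3}})$, and so is that of $\chi$.

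By (7.4) and Plancherel's theorem, $N\alpha_2\in L^2(dy)$. Since $N(y)\le N(y')N(y-y')$, Young's inequality gives $N\widehat{\chi f_2}\in L^2(dy)$. Altogether, $s\mathsf q$ is square integrable on the line.

Let $Y$ solve (7.1) with $Y(0)=(0,0,\beta)$. By (7.2), both $Y$ and $\mathsf q$ are entire in $s$ and bounded by $Ce^{T\max(-\Re s,0)+C\sqrt{|s|}}$. The Paley–Wiener theorem, applied to $e^{Ts/2}\mathsf q$, gives $\mathsf q=\hat q$ with $q\in H_0^1(0,T)$. The solution with this control has Laplace transform $(Y_1,Y_2)$. By the same theorem it vanishes for $t\ge T$.

**Step 3: $T\le L$.** Take $\rho_0=0$ and a nonzero $u_0\in C_c^\infty(0,L)$ with $u_0\geq0$. Suppose that $q\in L^2(0,L)$ is a null-control. Then $\hat U$ is entire, and hence so is $\alpha=(\hat q-\Psi)/\Delta$. As an entire quotient of functions of exponential type, $\alpha$ has exponential type.

By (7.3) and the formula for $\Psi_j$, $\alpha$ tends to $0$ on the rays $\arg s=\pm\pi/4$ and is $O(|s|^2)$ on the rays $\arg s=\pm3\pi/4$. By the Phragmén–Lindelöf principle it is a polynomial, hence zero.

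So $\Psi=\hat q$ is bounded as $s\to+\infty$. However, $\Psi_0$ and $\Psi_-$ are bounded there, while $|\Psi_+|\to\infty$ because $m_+$ is real and $u_0\ge0$. This is a contradiction. ∎

## 8. Further remarks and conclusion

For both linear problems, null-controllability is now decided for every $b$, $L$ and $T$. For the nonlinear problem with $p''(1)\neq0$ and $b\ne b_*$, local controllability to the uniform flow along small trajectories holds in every time $T>L$ exactly when $(b,L)\notin\mathcal C$.

Two questions on the critical set are not settled here. Theorem 1.5 does not cover $b=b_*$ or $p''(1)=0$, where the leading quadratic coefficient vanishes. It also leaves open whether the nonlinearity restores controllability in a sufficiently long time.

## Appendix A. Proof of Lemma 2.2

Multiply the equation by $2(1+2x/L)\rho$ and use $\rho(t,0)^2\le2\rho(t,L)^2+2j^2$. This gives
$$
\frac d{dt}\int_0^L\Big(1+\frac{2x}L\Big)\rho^2\,dx+\rho(t,L)^2\le n(t)\|\rho\|_{L^2}^2+\|f\|_{L^2}^2+2j^2,
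$$
where $n=C(1+\|a\|_{H^2}^2+\|c\|_{H^1}^2)\in L^1(0,T)$. Gronwall's lemma yields (2.6) and uniqueness.

For smooth data, the method of characteristics gives a continuous, piecewise smooth solution whose derivatives jump only along characteristics. The function $\rho_x$ solves a problem of the same form, with $c$, $f$ and $j$ replaced by
$$
c+a_x,\qquad f_x-c_x\rho,\qquad-j'+(f-c\rho)(\cdot,0)-\kappa(f-c\rho)(\cdot,L).
$$
The squared $L^2$ norm of the new source and the square of the new boundary datum are at most $n\|\rho\|_{H^1}^2+C\|f\|_{H^1}^2+C|j'|^2$. Adding the two energy inequalities and applying Gronwall's lemma bounds $\rho$ in $L^\infty(H^1)$ and the traces of $\rho_x$ in $L^2$. The equation then bounds $\rho_t$ and its traces, which proves (2.5).

For general data, approximate by smooth compatible data and pass to a weak limit. ∎

## Appendix B. Proof of Lemma 4.1

Let $\Omega=(0,3L)$ and let $\omega\Subset(2L,3L)$ be an open interval. Choose a smooth $\eta^0$, positive in $\Omega$ and zero at its ends, with maximum $1$ and with no critical point in $\overline\Omega\setminus\omega$. Put
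$$
\phi=s\big(e^{4\lambda}-e^{\lambda(2+\eta^0)}\big),\qquad\theta=\frac1t+\frac1\tau.
$$
We use the Fursikov–Imanuvilov inequality ([8]; see [7, Lemma 1.3]). For $\lambda$ large and then $s$ large,
$$
\iint\theta^3e^{-2\theta\phi}\psi^2\le C\iint e^{-2\theta\phi}\big(|\psi_t+\psi_{xx}|^2+\mathbf 1_\omega\theta^3\psi^2\big)
$$
for all $\psi\in C^2([0,T]\times\overline\Omega)$ vanishing on $\partial\Omega$. The integrals are over $(0,T)\times\Omega$.

The function $\phi$ decreases on $[0,2L]$. For large $\lambda$ we can fix $k$ with $\frac12\max_\Omega\phi<k<\min_\Omega\phi$. Combining the inequality with the energy estimate for the backward heat equation near $t=0$, we obtain
$$
\iint\tau^{-3}e^{-2\phi/\tau}\psi^2\le C\iint e^{-2\phi/\tau}\big(|\psi_t+\psi_{xx}|^2+\mathbf 1_\omega\tau^{-3}\psi^2\big).\tag{B.1}
$$

Extend $F$ to $\tilde F$ by odd reflection about $x=L$ on $(L,2L)$, and by zero on $(2L,3L)$. Since $\phi$ decreases on $[0,2L]$, we have $\|\tau^{3/2}e^{\phi/\tau}\tilde F\|_{L^2}\le C\|F\|_{\mathcal F}$.

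Complete the test functions in the Hilbert norm given by the right side of (B.1). Let $\psi$ represent the bounded functional $\psi'\mapsto\iint\tilde F\psi'$ in this space, and set
$$
z=-e^{-2\phi/\tau}(\psi_t+\psi_{xx}),\qquad v=-\mathbf 1_\omega\tau^{-3}e^{-2\phi/\tau}\psi.
$$
These depend linearly on $F$. By transposition, $z$ solves $z_t-z_{xx}=\tilde F+v$ in $\Omega$ with zero initial and boundary data, and
$$
\|e^{\phi/\tau}z\|_{L^2}+\|\tau^{3/2}e^{\phi/\tau}v\|_{L^2}\le C\|F\|_{\mathcal F}.\tag{B.2}
$$

Multiply the equation by $W^2z$. Since $|(W^2)_t|+|(W^2)_{xx}|\le Ce^{2\phi/\tau}$, (B.2) gives $\|Wz_x\|_{L^2}\le C\|F\|_{\mathcal F}$. Next, $e^{k/\tau}z$ solves a heat equation with source $e^{k/\tau}(\tilde F+v+k\tau^{-2}z)$, which lies in $L^2$ because $k<\min\phi$. Maximal regularity gives the bound for $z$ in $X^2(t,T)$.

It remains to estimate $\gamma$. Because $\tilde F$ is odd about $L$ and $v=0$ on $(0,2L)$, the function
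$$
Z(t,y)=z(t,L+y)+z(t,L-y),
$$
extended by zero to $t<0$, solves the homogeneous heat equation on $(-\infty,T)\times(-L,L)$. Moreover $Z(t,0)=2\gamma(t)$.

Apply the interior derivative estimates on the cylinder $(t-\varrho^2,t)\times(-\varrho,\varrho)$, with $\varrho=L\tau/(2T)$. Since $1/(\tau+\varrho^2)\ge1/\tau-C$, (B.2) yields
$$
|\gamma^{(j)}(t)|\le C\tau^{-2j-3}e^{-\min\phi/\tau}\|F\|_{\mathcal F}\le Ce^{-k/\tau}\|F\|_{\mathcal F},\qquad j=0,1,2.
$$
The restriction of $z$ to $(0,L)$ has all the stated properties. ∎
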